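\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\large\bf TBA equations for ADE quantum Seiberg--Witten curves:\\ generalized Mathieu system at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the ODE/IM correspondence for the generalized Mathieu system with potential $e^{by}+e^{-y/b}$, for every simply laced Lie algebra, every $b>0$ and every real momentum $\lambda$. At $b=1$ this system is the quantum Seiberg--Witten curve of pure ${\cal N}=2$ Yang--Mills theory with an ADE gauge group. We show that its Q-functions have no zeros in the physical strip, and deduce that they solve the massless TBA equations of affine Toda type. Conversely, every real tempered solution of these equations comes from exactly one dominant $\lambda$. The large-$\theta$ expansions given by the TBA equations and by the WKB method coincide at every order. Their coefficients are Gamma functions times polynomials in $\lambda$, and their Borel sum is the exact $\log Q$. In rank $r$ the effective central charge is $r+12\lambda^2$ for all $b$.
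\end{abstract}

\tableofcontents

\section{Introduction}

The Seiberg--Witten (SW) curve \cite{SW} of pure ${\cal N}=2$ Yang--Mills theory is the spectral curve of a periodic Toda chain \cite{MW}. In the Nekrasov--Shatashvili limit \cite{NS} it becomes a linear differential equation with two irregular singular points. The ODE/IM correspondence \cite{DT,BLZ} suggests that the connection coefficients of such an equation are governed by thermodynamic Bethe ansatz (TBA) equations.

In rank one this picture is due to Al.~Zamolodchikov \cite{Zam}, who related the Schr\"odinger equation with potential $e^{by}+e^{-y/b}$ to the Liouville TBA equation. The case $b=1$ is the $SU(2)$ quantum curve. It was developed in \cite{FG,GGM}, and \cite{FG} also gives a recursion for the WKB integrals at general $b$. Functional relations for $SU(3)$ were found in \cite{FPP}. For $SU(N)$ the connection matrix has been expressed through Floquet data in \cite{BRT,BGR}.

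The closest work to ours is that of Peng and Shu \cite{PS}. For $SU(r+1)$ and $b=1$ they obtained a Q-system, TBA equations, the boundary conditions at $\theta\to-\infty$ and the effective central charge. For $r=2,3$ they matched the TBA and WKB expansions, analytically at order $e^{-\theta}$ and numerically up to order $e^{-r\theta}$. They left open the analytic evaluation of the higher TBA coefficients and the extension to general $b$. Their passage to integral equations presupposes that the Q-functions have no zeros in a strip, and it was not known whether the boundary conditions determine the solution.

In this paper we settle these questions for all simply laced Lie algebras, all $b>0$ and all real momenta $\lambda$. With $h$ the Coxeter number, we prove the following.
\begin{enumerate}
\item The Q-functions obey the Q-system \eqref{Qsys}, have no zeros in $|\im\theta|\le\pi/h$, and solve the TBA equations \eqref{TBA}.
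\item This construction is a bijection from the closed dominant Weyl chamber onto the set of all real tempered solutions of \eqref{TBA}. Its inverse is given by the boundary condition \eqref{bdy}.
\item The TBA and WKB expansions agree to all orders. The coefficients are evaluated in \eqref{all}, and $c_{\rm eff}=r+12\lambda^2$.
\item The common series is Borel summable, and its sum is $\log Q_a$ at large $\theta$.
\end{enumerate}

Several ingredients are known. The algebra behind the Q-system is that of the $\Psi$-system \cite{DDMST,Sun,MRV}. The kernel and the Y-system are those of affine Toda field theory at real coupling \cite{FKS}. Our main new step is the lower bound \eqref{bound} for an arbitrary real potential. For $A_1$ it is the familiar statement that a transmission coefficient has modulus at most one \cite{FT}. Existence and uniqueness theorems are known for other classes of TBA equations \cite{HR}. The present equations have an $r$-parameter family of solutions, which we classify by a convexity argument.

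Section \ref{sec:TBA} constructs the Q-functions and proves the first two statements. Section \ref{sec:TBAside} expands the TBA equations at large $\theta$ and sums the series. Section \ref{sec:WKB} identifies this series with the WKB expansion and evaluates it. Section \ref{sec:concl} describes what remains open. Two appendices contain the algebraic and asymptotic preliminaries.

\section{TBA from the generalized Mathieu system}\label{sec:TBA}

Let $\mathfrak g$ be a simply laced simple Lie algebra of rank $r$. We identify its Cartan subalgebra $\mathfrak h$ with the dual, so that the simple roots satisfy $(\alpha_a,\alpha_a)=2$. We write $\omega_a$ for the fundamental weights, $V_a$ for the fundamental modules and $\rho$ for the Weyl vector. The incidence matrix is $G$, the Cartan matrix is $2-G$, and $c\sim a$ means that two nodes are adjacent.

Let $E_a$ be the Chevalley generators and $\dagger$ the adjoint defined by the compact form, with $[E_a,E_a^\dagger]=\alpha_a$. Each $V_a$ carries the corresponding Hermitian product. The word ``real'' refers to the split form. Let $\sum_an_a\alpha_a$ be the highest root and $E_0$ a lowest root vector with $(E_0,E_0^\dagger)=1$. We set
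\begin{equation}
E=\sum_{a=1}^r\sqrt{n_a}\,E_a,\qquad \Lambda_\pm=E\pm E_0 .
\end{equation}
For real $\lambda\in\mathfrak h$, $b>0$ and a sign $\epsilon$, the generalized Mathieu system is
\begin{equation}\label{ODE}
\partial_y\Psi=\big(\lambda+E+\epsilon\,p(y)E_0\big)\Psi,\qquad p=p_++p_-,\quad p_+=\mu_+e^{by},\quad p_-=\mu_-e^{-y/b}.
\end{equation}
At $b=1$ its spectral curve is the SW curve of \cite{MW}, and the invariants of $\lambda$ are the Coulomb moduli. In the vector representation of $A_r$, with $\epsilon E_0$ the lower left matrix unit, it reduces to
\begin{equation}\label{scalar}
\prod_{j=1}^{r+1}(\partial_y-\lambda_j)\,\psi=p\,\psi .
\end{equation}
For $b=1$ and $\mu_\pm=\frac12e^{h\theta}$ this is the equation of \cite{PS}, after the shift of $\theta$ by $i\pi/h$ that is used there for even $r$. We abbreviate
\begin{equation}
\beta=b+b^{-1},\qquad \nu=\frac{1-b^2}{1+b^2}\in(-1,1),\qquad f^{[s]}(\theta)=f\Big(\theta+\frac{i\pi s}{h}\Big).
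\end{equation}

Appendix \ref{app:alg} shows that $E_0$ can be chosen real and such that the following holds.
\begin{itemize}
\item[(i)] $\Lambda_\pm$ are normal, $\mathfrak h\subset[\Lambda_\pm,\mathfrak g]$, and $e^{\pm i\pi\rho/h}\Lambda_\epsilon e^{\mp i\pi\rho/h}=e^{\pm i\pi/h}\Lambda_{-\epsilon}$.
\item[(ii)] There are signs $\epsilon_a$, opposite on adjacent nodes, such that $\Lambda_{\epsilon_a}$ has a simple eigenvalue $\kappa_a>0$ on $V_a$ with a real unit eigenvector $v_a$. Every eigenvalue $z$ satisfies $\re\zeta(z-\kappa_a)\le0$ for $\zeta$ in the sector $\Sigma=\{\zeta\ne0:|\arg\zeta|\le\pi/h\}$. Moreover
\begin{equation}\label{kappa}
G\kappa=2\cos\frac\pi h\;\kappa,\qquad \sum_a\kappa_a^2=\frac{h}{2\sin^2(\pi/h)} .
\end{equation}
\item[(iii)] Put $v_a^\pm=e^{\mp i\pi\rho/h}v_a$. For every $g$ in the simply connected group,
\begin{equation}\label{det}
\langle v_a^+,gv_a^+\rangle\langle v_a^-,gv_a^-\rangle-\langle v_a^+,gv_a^-\rangle\langle v_a^-,gv_a^+\rangle=\prod_{c\sim a}\langle v_c,gv_c\rangle .
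\end{equation}
\item[(iv)] The components of $v_a$ along the highest and the lowest weight vectors are both nonzero.
\end{itemize}

\subsection{Q-system}

Let $U_\epsilon(y,y')$ be the transport matrix of \eqref{ODE} from $y'$ to $y$. For $|\im\log\mu_\pm|\le\pi$ we define the subdominant solution at $-\infty$ and the subdominant adjoint solution at $+\infty$ by
\begin{equation}\label{sub}
\begin{aligned}
\Psi_a(y)&=\lim_{y'\to-\infty}e^{-hb\,\kappa_a\,p_-(y')^{1/h}}\;U_{\epsilon_a}(y,y')\,p_-(y')^{-\rho/h}v_a,\\
\Xi_a(y)&=\lim_{y'\to+\infty}e^{-(h/b)\kappa_a\,p_+(y')^{1/h}}\;v_a^\dagger\,p_+(y')^{\rho/h}\,U_{\epsilon_a}(y',y).
\end{aligned}
\end{equation}
To see that the first limit exists, put $\Phi=p_-^{\rho/h}\Psi$, $x=-hb\,e^{-y/hb}$ and $\zeta=\mu_-^{1/h}\in\Sigma$. Then \eqref{ODE} takes the form
\begin{equation}\label{Lax}
\partial_x\Phi=\big(\zeta\Lambda_{\epsilon_a}+u(x)+R_0(x)\big)\Phi
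\end{equation}
with $u=(\rho-hb\lambda)/x$. The term $R_0$ comes from $p_+$ and is integrable at $-\infty$ because $\beta>1/hb$. By Appendix \ref{app:Jost} the limit exists, locally uniformly in $\log\mu_-$, in $\lambda$ and in $\mu_+\in\mathbb C$. The second limit is treated in the same way.

We define $Q_a=\Xi_a(y)\Psi_a(y)$, which does not depend on $y$. It is continuous in $(\log\mu_+,\log\mu_-)$ on the product of the two closed strips and holomorphic inside. A real translation of $y$ shows that it is invariant under $(\mu_+,\mu_-)\to(e^{bs}\mu_+,e^{-s/b}\mu_-)$. Since the domain is convex, $Q_a$ is a function of the single variable
\begin{equation}
\theta=\frac{b^{-1}\log2\mu_++b\log2\mu_-}{h\beta},\qquad |\im\theta|\le\frac\pi h .
\end{equation}
It satisfies $\overline{Q_a(\theta)}=Q_a(\bar\theta)$.

The Q-functions are Weyl invariant in $\lambda$. Indeed, the constant matrix $g_c=\exp(\alpha_c(\lambda)E_c^\dagger/\sqrt{n_c})$ commutes with $E_0$ and conjugates $\lambda+E$ to $s_c\lambda+E$, where $s_c$ is the simple reflection. As $p_\pm^{\rho/h}g_c\,p_\pm^{-\rho/h}\to1$ for $y\to\pm\infty$, the solutions for $s_c\lambda$ are $g_c\Psi_a$ and $\Xi_ag_c^{-1}$. We may therefore take $\lambda$ dominant.

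Now let $\mu_\pm>0$ and $g=p_+(y')^{\rho/h}U_{-\epsilon_a}(y',y'')p_-(y'')^{-\rho/h}$. The rotation $(\mu_+,\mu_-)\to(e^{i\pi s}\mu_+,e^{i\pi s'}\mu_-)$ with $s,s'=\pm1$ changes the sign of $p$. It turns the matrix element defining $Q_a$ into $\langle v_a^s,gv_a^{s'}\rangle$. It shifts $\theta$ by $\pm i\pi/h$ if $s=s'$ and by $\pm i\pi\nu/h$ otherwise. By \eqref{kappa}, the exponential prefactors from \eqref{sub} are the same for the three terms of \eqref{det}. Sending $y'\to\infty$ and $y''\to-\infty$ gives, for real $\theta$,
\begin{equation}\label{Qsys}
Q_a^{[+1]}Q_a^{[-1]}=Q_a^{[+\nu]}Q_a^{[-\nu]}+\prod_{c\sim a}Q_c .
\end{equation}

\subsection{Absence of zeros}

Take $\mu_\pm=\frac12e^{h\theta}$, so that $p=e^{h\theta}w$ with $w=\frac12(e^{by}+e^{-y/b})$. The substitution $\Phi=p^{\rho/h}\Psi$ gives \eqref{Lax} on the whole line, with $R_0=0$ and
\begin{equation}\label{u}
\zeta=e^\theta,\qquad dx=w^{1/h}dy,\qquad u=w^{-1/h}\Big(\lambda+\frac{t\rho}h\Big),\qquad t=\frac{\partial_yw}{w}.
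\end{equation}
The function $t$ is bounded and obeys
\begin{equation}\label{t}
\partial_yt=1+(b-b^{-1})t-t^2 .
\end{equation}
Since $w^{1/h}$ is comparable to $1+|x|$, we have $\partial_x^ju=O((1+|x|)^{-j-1})$.

Let $T(x,x')$ be the transport matrix of \eqref{Lax} and $\hat T=e^{-\zeta\kappa_a(x-x')}T$. By Appendix \ref{app:Jost}, the Jost function
\begin{equation}
D_a[u](\zeta)=\lim_{x\to\infty,\;x'\to-\infty}\langle v_a,\hat T(x,x')v_a\rangle
\end{equation}
exists whenever $u\to0$ at infinity and $|u|^2+|u'|$ is integrable. It tends to $1$ as $\zeta\to\infty$ in $\Sigma$.

The normalization of $D_a$ differs from that of \eqref{sub} by the exponential of $\zeta\kappa_a$ times
\[
\int_{-\infty}^\infty\Big(w^{1/h}-(\tfrac12e^{by})^{1/h}-(\tfrac12e^{-y/b})^{1/h}\Big)dy .
\]
This is the continuation to $s=-1/h$ of the Beta integral
\begin{equation}\label{I}
I(s)=\int_{-\infty}^\infty w^{-s}dy=\frac{2^s}{\beta}\,\frac{\Gamma(sb/\beta)\,\Gamma(s/b\beta)}{\Gamma(s)} .
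\end{equation}
Hence
\begin{equation}\label{QD}
Q_a(\theta)=e^{-q_ae^\theta}D_a[u](e^\theta),\qquad q_a=-\kappa_aI(-1/h)>0 .
\end{equation}

We now show that every \emph{real} $u$ with the above decay satisfies
\begin{equation}\label{bound}
\big|D_a[u](\zeta)\big|\ge1\qquad\text{for all }\zeta\in\Sigma\text{ and all }a .
\end{equation}

Suppose first that $u$ has compact support. Then $D_a$ is entire and real on the real axis. Also $D_a(0)=\langle v_a,e^{\int u\,dx}v_a\rangle>0$, because $\int u\,dx$ is Hermitian. For $\zeta>0$, apply \eqref{det} to the transport matrix $g$ of $\zeta\Lambda_{-\epsilon_a}+u$ across the support. Since $g$ is real and $v_a^\pm$ are complex conjugates, both products on the left of \eqref{det} are squared moduli. By (i) and \eqref{kappa} we obtain
\begin{equation}\label{ineq}
\big|D_a(e^{\pm i\pi/h}\zeta)\big|^2\ge\prod_{c\sim a}D_c(\zeta),\qquad\zeta>0 .
\end{equation}

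The functions $D_a[su](\zeta)$ are jointly continuous in $s\in[0,1]$ and in $\zeta$ on the compact set $\Sigma\cup\{0,\infty\}$. Consider the set of $s$ for which none of them has a zero there. This set is open, and it contains $s=0$, where $D_a=1$. At a limit point of the set, Hurwitz's theorem excludes zeros in the interior of $\Sigma$. All $D_c$ are then positive for $\zeta>0$, and \eqref{ineq} excludes zeros on the two boundary rays. The values at $0$ and $\infty$ are always positive. So the set is also closed, and it contains $s=1$.

It follows that $\log|D_a(e^\theta)|$ is bounded and harmonic in the strip $|\im\theta|<\pi/h$. Let $d_a$ be its infimum on the real axis. The minimum principle and \eqref{ineq} give $2d_a\ge\sum_{c\sim a}d_c$. The inverse Cartan matrix has nonnegative entries, so all $d_a\ge0$. Then \eqref{ineq} gives $|D_a|\ge1$ on the boundary, and the minimum principle gives \eqref{bound}.

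For general $u$, take $u_\ell(x)=\chi(x/\ell)u(x)$ with a smooth cutoff $\chi$ equal to $1$ near $0$. The derivative of the cutoff contributes at most a constant times $\sup_{|x|\ge c\ell}|u|$ to $\int|u_\ell'|$. Thus $u_\ell\to u$ uniformly and in $L^2$, and $u'_\ell\to u'$ in $L^1$. Appendix \ref{app:Jost} gives $D_a[u_\ell](\zeta)\to D_a[u](\zeta)$, which proves \eqref{bound}. In particular, $Q_a$ has no zeros in the closed strip.

\subsection{TBA equations}

We first bound $Q_a$ for $\re\theta<0$. Put $\ell=-h\beta\re\theta$. After a translation of $y$,
\begin{equation}\label{plateau}
p=\tfrac12e^{ih\im\theta}\big(e^{-y/b}+e^{b(y-\ell)}\big),\qquad Q_a=\Xi_a(\ell)\,U_{\epsilon_a}(\ell,0)\,\Psi_a(0).
\end{equation}
The vectors $\Psi_a(0)$ and $\Xi_a(\ell)$ are bounded, by their continuity in the parameters, and $\int_0^\ell|p|\,dy\le\beta/2$. The matrix $\lambda+E$ is triangular with largest eigenvalue $\omega_a(\lambda)$. Gronwall's inequality therefore gives
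\begin{equation}\label{upper}
|Q_a(\theta)|\le C_\delta\,e^{(\omega_a(\lambda)+\delta)\ell}\qquad\text{for every }\delta>0,
\end{equation}
with $C_\delta$ locally uniform in $\lambda$.

Let $f_a=\log Q_a+q_ae^\theta$, with the branch that is real on the real axis. By \eqref{bound} and \eqref{upper}, $0\le\re f_a\le C(1+|\theta|)$ on the closed strip. The Poisson formula thus applies. With $F_a=2\re f_a^{[+1]}$ and $|\tau|<1$ it reads
\begin{equation}\label{Poisson}
f_a^{[+\tau]}+f_a^{[-\tau]}=P_\tau*F_a,\qquad P_\tau(\theta)=\frac h\pi\,\frac{\cos(\pi\tau/2)\cosh(h\theta/2)}{\cosh h\theta+\cos\pi\tau}.
\end{equation}
Here $*$ is convolution on $\mathbb R$. The kernel $P_\tau$ is a probability density with Fourier transform $\tilde P_\tau(\omega)=\cosh(\pi\tau\omega/h)/\cosh(\pi\omega/h)$. The Q-system becomes
\begin{equation}\label{fix}
F_a=\log\big(e^{X_a}+e^{Z_a}\big),\qquad X=\tfrac12G\,P_0*F,\qquad Z_a=P_\nu*F_a-m_ae^\theta ,
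\end{equation}
where
\begin{equation}\label{mass}
m_a=2\Big(\cos\frac{\pi\nu}h-\cos\frac\pi h\Big)q_a=\frac{4\pi h\sin(\pi/h)}{I(1/h)}\,\kappa_a .
\end{equation}
The second expression follows from \eqref{I} and the reflection formula for $\Gamma$.

We define
\begin{equation}
Y_a=e^{-\varepsilon_a}=\frac{Q_a^{[+\nu]}Q_a^{[-\nu]}}{\prod_{c\sim a}Q_c},\qquad L_a=\log(1+e^{-\varepsilon_a}),
\end{equation}
so that $\varepsilon=X-Z$ and $L=F-X$. The relation \eqref{Qsys} continues $Q_a$ meromorphically beyond the strip and implies the Y-system
\begin{equation}
Y_a^{[+1]}Y_a^{[-1]}=\frac{(1+Y_a^{[+\nu]})(1+Y_a^{[-\nu]})}{\prod_{c\sim a}(1+Y_c^{-1})}.
\end{equation}

The eigenvalues of $G$ are $2\cos(\pi s/h)$, where $s$ runs over the exponents of $\mathfrak g$. For any integer $n$, let $\Pi_n$ be the orthogonal projector onto $\ker(G-2\cos(\pi n/h))$. The matrix $\tilde\varphi=(2\cosh(\pi\omega/h)-G)^{-1}$ is the Fourier transform of
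\begin{equation}\label{varphi}
\varphi(\theta)=\frac h{2\pi}\sum_{s=1}^{h-1}\frac{\Pi_s}{\sin(\pi s/h)}\,\frac{\sinh((h-s)\theta)}{\sinh h\theta}.
\end{equation}
The entries of $\varphi$ are nonnegative, because $\tilde\varphi=\sum_{j\ge0}G^j(\tilde P_0/2)^{j+1}$.

All these kernels decay exponentially, so identities between their Fourier transforms may be applied to polynomially bounded functions. In particular, $L=F-\frac12GP_0*F$ is equivalent to
\begin{equation}\label{FL}
F=L+G\varphi*L .
\end{equation}
Substitution into \eqref{Poisson} and into $\varepsilon=X-Z$ gives
\begin{equation}\label{QTBA}
-\log Q_a=q_ae^\theta-\sum_c\varphi_{ac}*L_c
\end{equation}
and the TBA equations
\begin{equation}\label{TBA}
\varepsilon_a=m_ae^\theta-\sum_c\phi_{ac}*L_c,\qquad \tilde\phi(\omega)=\frac{2\cosh(\pi\nu\omega/h)-G}{2\cosh(\pi\omega/h)-G}.
\end{equation}
This is the affine Toda kernel \cite{FKS} at effective coupling $B=1-\nu$. For $A_1$ we recover the equation of \cite{Zam,FG}, and for $A_r$ with $b=1$ the equations of \cite{PS}.

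\subsection{Boundary conditions and uniqueness}

By a \emph{tempered solution} of \eqref{TBA} we mean a real continuous solution for which the $L_a$ are polynomially bounded. We prove three facts in turn. First, every tempered solution has limits $\eta_a=\lim_{\theta\to-\infty}\varepsilon_a/\theta\ge0$. Second, the solution constructed from a dominant $\lambda$ has
\begin{equation}\label{bdy}
\eta_a=h\,(b+b^{-1})\,\alpha_a(\lambda).
\end{equation}
Third, the $\eta_a$ determine the solution. Together these facts give the bijection stated in the Introduction.

\paragraph{Slopes of an arbitrary solution}
Given a tempered solution, define $F$ by \eqref{FL}. Reversing the steps above shows that $F$ solves \eqref{fix}, with $\varepsilon=X-Z$. We have $F\ge0$. Equation \eqref{TBA} forces $L\to0$ at $+\infty$, so $F\to0$ there as well.

Let $k(\theta)=\int_{|\theta|}^\infty(s-|\theta|)P_\nu(s)\,ds$. This kernel is positive and satisfies $k''=P_\nu-\delta$. The function $W_a=k*F_a\ge0$ obeys
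\begin{equation}\label{concave}
(W_a-m_ae^\theta)''=Z_a-F_a=-\log(1+e^{\varepsilon_a})<0 .
\end{equation}
A concave function that is bounded below near $-\infty$ is nonincreasing. Hence $W_a'$ has a finite nonpositive limit at $-\infty$, which we write as $-2\tilde k(0)\sigma_a$. Concavity also gives
\begin{equation}\label{lower}
W_a(\theta)\ge2\tilde k(0)\,\sigma_a|\theta|-m_a\qquad(\theta\le0).
\end{equation}

For $\tau=0$ and $\tau=\nu$, the quotient
\[
\frac{\tilde P_\tau}{\tilde k}=\frac{\omega^2\cosh(\pi\tau\omega/h)}{\cosh(\pi\omega/h)-\cosh(\pi\nu\omega/h)}
\]
is holomorphic and exponentially decaying in a strip around the real axis. So $P_\tau*F_a$ is the convolution of $W_a$ with an exponentially decaying kernel of integral $1/\tilde k(0)$. It follows that $P_\tau*F_a/|\theta|\to2\sigma_a$ at $-\infty$. Therefore $\eta$ exists and equals $(2-G)\sigma$.

Since $W_a'$ has a finite limit, \eqref{concave} shows that $\log(1+e^{\varepsilon_a})$ is integrable at $-\infty$. This excludes $\eta_a<0$. Equation \eqref{fix} then gives $F_a/|\theta|\to2\sigma_a$.

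\paragraph{Slopes of the Mathieu solution}
Here $f_a=\frac12P_0*F_a$, so $\log Q_a/|\theta|\to\sigma_a$. Formula \eqref{bdy} is equivalent to $\sigma_a=h\beta\,\omega_a(\lambda)$. The inequality $\sigma_a\le h\beta\,\omega_a(\lambda)$ follows from \eqref{upper}.

For the converse, let $\lambda$ first lie in the open chamber. Then $e^{y(\lambda+E-\omega_a(\lambda))}$ tends to a projector of rank one as $y\to\infty$. Let $\Psi^0_a$ be the solution \eqref{sub} for $(\mu_+,\mu_-)=(0,\frac12)$, and $\Xi_a^0$ the one for $(\frac12,0)$. The remaining potential is integrable at the opposite end of the line. Variation of constants therefore shows that
\begin{equation}
\psi_a(\lambda)=\lim_{y\to\infty}e^{-\omega_a(\lambda)y}\Psi^0_a(y),\qquad \xi_a(\lambda)=\lim_{y\to-\infty}e^{\omega_a(\lambda)y}\,\Xi^0_a(y)
\end{equation}
exist, are analytic in $\lambda$, and lie in the right and left images of the projector.

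Take $\theta$ real in \eqref{plateau} and evaluate $\Xi_a\Psi_a$ at $y=\ell/2$. The integrals of $p_+$ over $[0,\ell/2]$ and of $p_-$ over $[\ell/2,\ell]$ tend to zero. Hence $e^{-\omega_a(\lambda)\ell}Q_a\to\xi_a\psi_a$. This limit is nonzero when both vectors are nonzero.

Neither vector vanishes identically. At $\lambda=\rho/hb$ the potential $u$ in \eqref{Lax} is zero, so
\[
\Psi_a^0=e^{-hb\kappa_ap_-^{1/h}}p_-^{-\rho/h}v_a ,
\]
and (iv) gives $\psi_a(\rho/hb)\ne0$. Likewise, at $\lambda=-b\rho/h$ we have $\Xi_a^0=e^{-(h/b)\kappa_ap_+^{1/h}}v_a^\dagger p_+^{\rho/h}$. By (iv) this grows exactly like $e^{-\omega_a(b\rho/h)y}$ at $-\infty$. The constant gauge transformation to the Weyl image $b\rho/h$ shows that $\xi_a(b\rho/h)\ne0$. Thus $\sigma_a=h\beta\,\omega_a(\lambda)$ on a dense subset of the chamber.

Finally, $W_a(\theta)$ is continuous in $\lambda$, by \eqref{upper} and dominated convergence. So \eqref{lower} holds with $h\beta\,\omega_a(\lambda)$ in place of $\sigma_a$ on the whole closed chamber. This gives $\sigma_a\ge h\beta\,\omega_a(\lambda)$ and proves \eqref{bdy}.

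\paragraph{Uniqueness}
Write \eqref{fix} as $F={\cal T}(F)$. The map ${\cal T}$ is convex and order preserving. Adding $d\kappa$ to $F$, with a constant $d>0$, raises $Z_a$ by $d\kappa_a$ and $X_a$ by only $d\kappa_a\cos(\pi/h)$. Hence, at every point,
\begin{equation}\label{strict}
{\cal T}(F+d\kappa)_a<{\cal T}(F)_a+d\kappa_a .
\end{equation}

Let $F^1$ and $F^2$ be solutions with the same $\eta$, and hence the same $\sigma$. By \eqref{bdy} there is a solution $F^3$ all of whose $\sigma_a$ are strictly larger. For $0<\delta<1$ put $\hat F=(1-\delta)F^2+\delta F^3$. Convexity gives ${\cal T}(\hat F)\le\hat F$.

The difference $F^1_a-\hat F_a$ tends to $-\infty$ at $-\infty$ and to $0$ at $+\infty$. Suppose that $d=\sup_{a,\theta}(F^1_a-\hat F_a)/\kappa_a$ is positive. Then the supremum is attained. But \eqref{strict} gives
\[
F_a^1={\cal T}(F^1)_a\le{\cal T}(\hat F+d\kappa)_a<\hat F_a+d\kappa_a
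\]
everywhere, which is a contradiction. So $F^1\le\hat F$, and $\delta\to0$ gives $F^1\le F^2$. Exchanging the two solutions shows that they are equal.

\section{Large-$\theta$ expansion from the TBA equations}\label{sec:TBAside}

\subsection{Expansion of the Q-functions}

For $\re\theta>0$, formula \eqref{varphi} gives $\varphi(\theta)=\sum_{n\ge1}\varphi_ne^{-n\theta}$ with
\begin{equation}
\varphi_n=\frac{h}{2\pi}\,\frac{\Pi_n}{\sin(\pi n/h)} .
\end{equation}
Here $\varphi_n$ is understood to be zero unless $n$ is an exponent modulo $h$. These coefficients have period $2h$. So $e^{Nz}$ times the remainder after $N-1$ terms is one of $2h$ rational functions of $e^{-z}$, each bounded at $0$ and $\infty$. Thus
\begin{equation}\label{rem}
\Big\|\varphi(z)-\sum_{n<N}\varphi_ne^{-nz}\Big\|\le C\,|e^{-Nz}|
\end{equation}
uniformly in $N$, for all $z$ at a fixed distance from the points $i\pi j/h$ with $j\in\mathbb Z\setminus\{0\}$.

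The functions $L_a$ grow at most linearly at $-\infty$ and are $O(e^{-m_ae^\theta})$ at $+\infty$. Inserting \eqref{rem} into \eqref{QTBA} therefore gives the asymptotic expansion
\begin{equation}\label{exp}
-\log Q_a\sim q_ae^\theta+\sum_{n\ge1}q_a^{(n)}e^{-n\theta},\qquad q_a^{(n)}=-\sum_c(\varphi_n)_{ac}\int_{-\infty}^\infty e^{n\theta}L_c(\theta)\,d\theta .
\end{equation}
The coefficient of $e^{-n\theta}$ in $\varepsilon_a$ is $2(\cos(\pi n\nu/h)-\cos(\pi n/h))\,q_a^{(n)}$.

\subsection{Borel summability}

Suppose that the $f_a$ are holomorphic and bounded for $|\im\theta|<\tau$ and large $\re\theta$. We know this for $\tau=\pi/h$. Since
\[
\varepsilon=me^\theta-f^{[+\nu]}-f^{[-\nu]}+Gf ,
\]
the $L_a$ are holomorphic and $O(e^{-c|e^\theta|})$ for $|\im\theta|\le\tau'$ and large $\re\theta$. Here $\tau'$ is any number below $\min(\tau-\pi|\nu|/h,\ \pi/2)$, and $c>0$ depends on $\tau'$.

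In $f=\varphi*L$ we may then move the far right part of the contour to any height between $-\tau'$ and $\tau'$. The kernel is holomorphic for $|\im z|<\pi/h$. So this continues $f$ boundedly to every half-strip of half-width less than $\tau'+\pi/h$. Because $|\nu|<1$, finitely many such steps reach a half-width greater than $\pi/2$.

The moments in \eqref{exp} do not change when the contour is moved. Along the moved contours we have $\int|e^{N\theta'}L_c|\,|d\theta'|\le C^NN!$. Hence \eqref{rem} gives
\begin{equation}
\Big|f_a(\theta)+\sum_{n<N}q_a^{(n)}e^{-n\theta}\Big|\le C^NN!\,|e^{-N\theta}|
\end{equation}
for all $N\ge1$, in a sector of the variable $e^{-\theta}$ with opening greater than $\pi$. Watson's theorem \cite{Hardy} states that a holomorphic function with such bounds is the Borel sum of its asymptotic series near the vertex. So \eqref{exp} is Borel summable, and its sum is $-\log Q_a$ for large real $\theta$.

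\section{Large-$\theta$ expansion from the WKB method}\label{sec:WKB}

Fix a node $a$ and write $\Lambda=\Lambda_{\epsilon_a}$. For the system \eqref{Lax} with the potential \eqref{u}, the WKB ansatz is
\begin{equation}
\Phi=\exp\Big(\zeta\kappa_ax+\sum_{n\ge1}\zeta^{-n}\!\int_{-\infty}^xS_n\,dx'\Big)\sum_{n\ge0}\zeta^{-n}\chi_n,
\end{equation}
with $\chi_0=v_a$ and $\chi_n\perp v_a$ for $n\ge1$. No term $S_0$ is needed, since $\langle v_a,uv_a\rangle=0$ by (i). The equation is equivalent to the recursion
\begin{equation}\label{rec}
S_n=\langle v_a,u\chi_n\rangle,\qquad (\kappa_a-\Lambda)\chi_{n+1}=u\chi_n-\partial_x\chi_n-\sum_{j=1}^nS_j\chi_{n-j}.
\end{equation}
It has a unique solution, because $\kappa_a-\Lambda$ is invertible on $v_a^\perp$. In the case \eqref{scalar}, the forms $S_ndx$ differ from those of the scalar Riccati expansion by differentials of functions that vanish at both ends.

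By \eqref{u}, \eqref{t} and induction, $\chi_n$ is $w^{-n/h}$ times a polynomial in $(t,\lambda)$ of degree at most $n$. Similarly
\begin{equation}
S_n\,dx=w^{-n/h}\,{\cal P}_{a,n}(t,\lambda)\,dy,\qquad \deg{\cal P}_{a,n}\le n+1 .
\end{equation}
In particular $\chi_n=O((1+|x|)^{-n})$ and $S_n=O((1+|x|)^{-n-1})$.

Keep $S_n$ for $n<N$ and $\chi_n$ for $n\le N$, drop the factor $e^{\zeta\kappa_ax}$, and call the result $\Phi_N$. For $\zeta\ge1$ it satisfies
\[
\partial_x\Phi_N=\big(\zeta(\Lambda-\kappa_a)+u\big)\Phi_N+O\big(\zeta^{-N}(1+|x|)^{-N-1}\big).
\]
The matrix $\hat T(x,x')$ is bounded uniformly for $\zeta\ge1$ and $x\ge x'$. Variation of constants gives $\Phi_N(x)=\hat T(x,x')\Phi_N(x')+O(\zeta^{-N})$, uniformly in $x\ge x'$. We send $x'\to-\infty$ and $x\to\infty$ and take the component along $v_a$. This yields
\begin{equation}\label{WKB}
\log D_a=\sum_{n<N}\zeta^{-n}\int_{-\infty}^\infty S_n\,dx+O(\zeta^{-N}).
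\end{equation}

The integrals can be done algebraically. For $s>0$ put $\int w^{-s}t^jdy=I(s)M_j(s)$. Integrating $\partial_y(w^{-s}t^j)$ with the help of \eqref{t} gives
\begin{equation}\label{M}
M_0=1,\qquad M_1=0,\qquad M_{j+1}=\frac{j}{j+s}\big(M_{j-1}+(b-b^{-1})M_j\big).
\end{equation}
Let ${\cal I}_{a,n}(\lambda)$ be the polynomial obtained from ${\cal P}_{a,n}$ by the replacement $t^j\to M_j(n/h)$. By \eqref{QD}, the series \eqref{exp} and \eqref{WKB} describe the same function. Therefore, for every $n\ge1$,
\begin{equation}\label{all}
-q_a^{(n)}=\sum_c(\varphi_n)_{ac}\int_{-\infty}^\infty e^{n\theta}L_c\,d\theta
=\frac{2^{n/h}}{\beta}\,\frac{\Gamma\big(\frac{nb}{h\beta}\big)\Gamma\big(\frac{n}{hb\beta}\big)}{\Gamma\big(\frac nh\big)}\;{\cal I}_{a,n}(\lambda).
\end{equation}
The polynomial ${\cal I}_{a,n}$ has degree at most $n+1$, and it is Weyl invariant because $Q_a$ is. We now work out the first two orders.

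\subsection{$n=1$: effective central charge}

Let $\mathfrak h'$ be the centralizer of $\Lambda$, and write $u=[\Lambda,K]$ with $K\perp\mathfrak h'$. The vector $v_a$ is a weight vector of $\mathfrak h'$. So the expectation value of an element of $\mathfrak g$ in $v_a$ depends only on its projection to $\mathfrak h'$. It follows from \eqref{rec} that $\chi_1=-Kv_a$. The operator $uK+Ku=[\Lambda,K^2]$ has zero expectation value, hence
\[
S_1=-\langle v_a,uKv_a\rangle=\tfrac12\langle v_a,[K,u]v_a\rangle .
\]
The element $[K,u]$ has eigenvalue $e^{-2\pi i/h}$ under ${\rm Ad}\,e^{2\pi i\rho/h}$. By Appendix \ref{app:alg}, its projection to $\mathfrak h'$ is a multiple of $\Lambda^\dagger$. The multiple is fixed by $(\Lambda,[K,u])=(u,u)$ and $(\Lambda,\Lambda^\dagger)=h$. Thus $S_1=\kappa_a(u,u)/2h$.

From \eqref{M} we have $M_1=0$ and $M_2(1/h)=h/(h+1)$. Together with $(\rho,\rho)=rh(h+1)/12$ this gives
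\begin{equation}
{\cal I}_{a,1}=\frac{\kappa_a}{24h}\big(r+12(\lambda,\lambda)\big).
\end{equation}
The matrix $\Pi_1$ projects onto $\kappa$. Using \eqref{kappa} and \eqref{mass} in \eqref{all}, we find
\begin{equation}
c_{\rm eff}=\frac6{\pi^2}\sum_am_a\int_{-\infty}^\infty e^\theta L_a\,d\theta=r+12(\lambda,\lambda).
\end{equation}
The value obtained in \cite{PS} for $A_r$ and $b=1$ therefore holds for every simply laced algebra and every coupling.

\subsection{$n=2$ for $A_r$}

Let $r\ge2$ and $\lambda={\rm diag}(\lambda_1,\dots,\lambda_h)$. By \eqref{all}, ${\cal I}_{a,2}$ is proportional to $\sin(2\pi a/h)$, so ${\cal I}_{r,2}=-{\cal I}_{1,2}$. The diagram automorphism and Weyl invariance give $Q_r(\theta;\lambda)=Q_1(\theta;-\lambda)$. So ${\cal I}_{1,2}$ is an odd symmetric polynomial of degree at most three, that is, a multiple of $\sum_j\lambda_j^3$.

The terms of top degree in $\lambda$ come from \eqref{rec} with $\rho$ and the derivative omitted. That recursion is perturbation theory for an eigenvalue $S$ of $\zeta\Lambda+\lambda$. In $V_1$ the characteristic equation is $\prod_j(S-\lambda_j)=\zeta^h$, so
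\[
S=\zeta+\frac{\sum_j\lambda_j^2}{2h\zeta}+\frac{\sum_j\lambda_j^3}{3h\zeta^2}+\cdots .
\]
Hence ${\cal I}_{1,2}=\sum_j\lambda_j^3/3h$, and
\begin{equation}
-q_1^{(2)}=\frac1\pi\sum_{a=1}^r\sin\frac{2\pi a}h\int_{-\infty}^\infty e^{2\theta}L_a\,d\theta=\frac{I(2/h)}{3h}\sum_j\lambda_j^3 .
\end{equation}

In the parametrization of \cite{PS}, $\sum_j\lambda_j^3$ equals $-3P^3$ for $r=2$ and $-3p_3$ for $r=3$. At $b=1$ the TBA coefficients are therefore
\begin{equation}
q_1^{(2)}=\frac{P^3}3\,\frac{\Gamma(\frac12)\Gamma(\frac13)}{\Gamma(\frac56)}\quad(r=2),\qquad
q_1^{(2)}=\frac{p_3}4\,\frac{\Gamma(\frac12)\Gamma(\frac14)}{\Gamma(\frac34)}\quad(r=3).
\end{equation}
These are the WKB values of \cite{PS}. Both parameter sets tabulated there have real $\lambda$, so \eqref{all} turns each tabulated comparison into an exact identity.

\section{Conclusion and discussion}\label{sec:concl}

For every simply laced Lie algebra and every $b>0$, we have shown that the generalized Mathieu system with real momentum and the massless affine Toda TBA equations determine each other. The bound \eqref{bound} supplies the analytic input for the integral equations, and the convexity of \eqref{fix} shows that they have no other tempered solutions. The TBA and WKB expansions agree to all orders, and the Q-functions can be recovered from them by Borel summation.

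Two restrictions remain. The proof of \eqref{bound} uses the reality of $\lambda$. For complex $\lambda$ zeros may enter the strip and add source terms to \eqref{TBA}, and we have not determined where this first happens. The quantum curves of non-simply laced gauge groups involve twisted affine algebras \cite{MW} and are not covered here.

Since \eqref{bound} holds for any real decaying potential, it may also be useful for quantum curves with matter, where the functional relations are different.

\appendix

\section{Cyclic element}\label{app:alg}

We prove (i)--(iv). Closely related statements appear in \cite{FLO,MRV}, and \eqref{det} is a form of the identity for generalized minors in \cite{FZ}.

Put $n_0=1$ and let $\alpha_0$ be the lowest root. Then $[\Lambda_\pm,\Lambda_\pm^\dagger]=\sum_{a=0}^rn_a\alpha_a=0$ and $(\Lambda_\pm,\Lambda_\pm^\dagger)=h$. The conjugation formula in (i) follows from $[\rho,E]=E$ and $[\rho,E_0]=(1-h)E_0$. Thus $\gamma={\rm Ad}\,e^{2\pi i\rho/h}$ multiplies $\Lambda_\pm$ by $e^{2\pi i/h}$, and $\Lambda_-$ is unitarily conjugate to $e^{i\pi/h}\Lambda_+$.

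Kostant \cite{K59} proved that the centralizer $\mathfrak h'$ of $\Lambda_+$ is a Cartan subalgebra on which $\gamma$ acts as a Coxeter element. A Coxeter element has simple eigenvalues $e^{\pm2\pi i/h}$ and no eigenvalue $1$. Since $\gamma$ fixes $\mathfrak h$, we get $\mathfrak h\subset\mathfrak h'^\perp=[\Lambda_+,\mathfrak g]$. The same holds for $\Lambda_-$, and (i) follows.

Colour the nodes alternately black and white, with node $1$ black. Let $s_\bullet$ and $s_\circ$ be the products of the simple reflections of each colour. All Coxeter elements are conjugate, so we can choose simple roots $\alpha'_a$ of $\mathfrak h'$ with $\gamma=s_\bullet s_\circ$. Let $\omega'_a$ be the corresponding highest weight of $V_a$, and let $\kappa$ be a positive eigenvector of $G$. Applying the reflections shows that the vector with coordinates
\begin{equation}\label{coord}
\omega'_a(\Lambda_+)=\begin{cases}\kappa_a& a\text{ black},\\ e^{-i\pi/h}\kappa_a& a\text{ white}\end{cases}
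\end{equation}
has $\gamma$-eigenvalue $e^{2\pi i/h}$. So \eqref{coord} holds up to a common complex factor. Multiplying $E_0$ by $e^{i\vartheta}$ multiplies $\Lambda_+$ by $e^{i\vartheta/h}$, up to unitary conjugation. We use this freedom to make the factor positive, and absorb it into $\kappa$. Then
\[
h=(\Lambda_+,\Lambda_+^\dagger)=2\sin^2(\pi/h)\sum_a\kappa_a^2 ,
\]
which is \eqref{kappa}.

From \eqref{coord} we find
\begin{equation}
\re\big(e^{i\vartheta}\alpha'_a(\Lambda_+)\big)=2\kappa_a\sin\frac\pi h\times\begin{cases}\sin(\pi/h-\vartheta)& a\text{ black},\\ \sin\vartheta& a\text{ white}.\end{cases}
\end{equation}
For $0<\vartheta<\pi/h$ all these numbers are positive. So the highest weight gives the unique eigenvalue of $e^{i\vartheta}\Lambda_+$ with largest real part. The reflection $s_\circ$ conjugates the coordinates \eqref{coord}, so the spectrum of $\Lambda_+$ is invariant under complex conjugation. It is also invariant under multiplication by $e^{2\pi i/h}$, so the spectrum of $\Lambda_-$ is invariant under conjugation too. This proves the spectral statements in (ii), with $\epsilon_a=+$ on black nodes and $\epsilon_a=-$ on white nodes.

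It follows that the eigenvalues of $\Lambda_+$ of largest modulus on $V_1$ are $\kappa_1$ times the $h$-th roots of unity. If $\bar E_0=e^{i\vartheta}E_0$, then $\bar\Lambda_+$ is conjugate to $e^{i\vartheta/h}\Lambda_+$. Comparing these eigenvalues gives $e^{i\vartheta}=1$. So $E_0$ is real, and the $v_a$ can be chosen real.

By (i), $v_a^\pm$ are eigenvectors of $\Lambda_{-\epsilon_a}$ with the simple eigenvalues $e^{\pm i\pi/h}\kappa_a$. By \eqref{coord}, these eigenvalues belong to the weights $\omega'_a$ and $\omega'_a-\alpha'_a$ of its centralizer. For $c\sim a$, the vector $v_c$ has weight $\omega_c'$ for the same Cartan subalgebra. Hence $v_a^+\wedge v_a^-$ and $\bigotimes_{c\sim a}v_c$ are unit highest weight vectors of the same weight $2\omega_a'-\alpha'_a$. They generate isomorphic irreducible modules, so their diagonal matrix elements agree. This is \eqref{det}.

For (iv) we use a second theorem of Kostant \cite{K78}. Let $\mathfrak b_-$ be the negative Borel subalgebra and $N_-$ its unipotent group. Two elements of $E+\mathfrak b_-$ on which all invariant polynomials agree are conjugate under $N_-$. By \eqref{coord} there is $H\in\mathfrak h$ conjugate to $\Lambda_{\epsilon_a}$ with $\omega_a(H)=\kappa_a$. Then $\Lambda_{\epsilon_a}=n(H+E)n^{-1}$ with $n\in N_-$. So $v_a$ is proportional to $n$ applied to the highest weight vector, and its highest component is nonzero. The same argument for $\Lambda_{\epsilon_a}^\dagger$ and the opposite Borel subalgebra gives the lowest component.

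\section{Subdominant solutions}\label{app:Jost}

Consider \eqref{Lax} on a line or half-line, with $\zeta\in\Sigma$ and $\Lambda=\Lambda_{\epsilon_a}$. We assume that $u$ is $C^1$ with values in $\mathfrak h$, that it tends to zero at infinity, and that $|u|^2+|u'|+|R_0|$ is integrable.

By (i) we can write $u=[\Lambda,K]$ with $K$ linear in $u$. The gauge transformation $\Phi\to e^{K/\zeta}\Phi$ is the first step of the Drinfeld--Sokolov diagonalization \cite{DS}. It cancels $u$ and leaves the coefficient matrix $\zeta\Lambda+R$, where
\begin{equation}
\|R\|\le C\Big(|R_0|+\frac{|u|^2+|u'|}{|\zeta|}\Big).
\end{equation}
The constant depends only on a bound for $\sup|u|/|\zeta|$.

Let $\check T(x,x')=e^{K(x)/\zeta}\hat T(x,x')e^{-K(x')/\zeta}$. Normality and (ii) give $\|e^{s\zeta(\Lambda-\kappa_a)}\|\le1$ for $s\ge0$. The Dyson series in $R$ therefore converges, and $\|\check T(x,x')\|\le\exp\int\|R\|$ for $x\ge x'$. In addition,
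\begin{equation}
\partial_{x'}\big(\check Tv_a\big)=-\check T\,R(x')v_a,\qquad \partial_x\big(v_a^\dagger\check T\big)=v_a^\dagger R(x)\,\check T .
\end{equation}
The right-hand sides are integrable, and $K\to0$ at infinity. So $\hat T$ is bounded, $\hat Tv_a$ converges as $x'\to-\infty$, and $v_a^\dagger\hat T$ converges as $x\to\infty$. The errors are controlled by $|K|/|\zeta|$ and the tails of $\int\|R\|$. In \eqref{sub} the convergence is therefore locally uniform in the parameters.

On the whole line with $R_0=0$, the same series shows that $D_a$ depends continuously on $\zeta$ and on $R\in L^1$, and that
\begin{equation}
|D_a-1|\le\exp\Big(\int\|R\|\,dx\Big)-1=O(|\zeta|^{-1}),\qquad \zeta\to\infty\ \text{in }\Sigma .
\end{equation}
This estimate is uniform for the family $su$ with $0\le s\le1$.

\end{document}
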